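\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathrm P}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\mA}{\mathbf A}
\newcommand{\mI}{\mathbf I}
\newcommand{\mU}{\mathbf U}
\newcommand{\mS}{\boldsymbol\Sigma}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Affinity Thresholds for Subspace Clustering via Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

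\begin{abstract}
Thresholding based subspace clustering (TSC) links each of $N$ points, drawn
from $L$ subspaces of dimension $d$, to the $q$ points most correlated with it.
Heckel and B\"olcskei proved that no link joins different subspaces if the
affinities are at most $1/(13\log N)$. We find the optimal form of this
condition. Success and failure are governed by one explicit function of the
principal angles, and we prove finite-sample bounds in both directions for all
$d$, $L$, $q$, and $N$. When $q$ is a fixed fraction of the cluster size, the
sharp affinity threshold is $z/(2\log N)$ for $\log N\ll d\ll\log^2N$ and
$z/(2\sqrt{\log N})$ for $d\gg\log^2N$, where $z$ is a Gaussian quantile. When
$Lq=N^{o(1)}$ and $d\gg\log N$, it is $1/\sqrt2$. We also give sharp conditions
for individual arrangements of subspaces.
\end{abstract}

\section{Introduction}

Let $\X=\X_1\cup\dots\cup\X_L$ consist of $N$ points in $\mathbb R^m$, with
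$\X_l$ contained in a linear subspace $S_l$. Subspace clustering is the task of
finding this partition without knowing the subspaces \cite{vidal}. Many
algorithms build a graph on $\X$ and pass it to spectral clustering
\cite{luxburg}. The usual guarantee for such a graph is the \emph{subspace
detection property} (SDP), which says that no edge joins different sets $\X_l$.

For the TSC algorithm, with fixed subspaces and $n$ uniformly random unit vectors
in each, Heckel and B\"olcskei \cite[Thm.~2]{hb13} proved the SDP for $q\le n/6$
under the condition
\begin{equation}\label{eq:old}
\max_{k\ne l}\aff(S_k,S_l)\le\frac1{13\log N}.
\end{equation}
Here $\aff$ is the root mean square of the cosines of the principal angles. The
journal version \cite{hb15} treats noise and unequal dimensions under a condition
of the same order. Conditions that deteriorate logarithmically in $N$ also appear
for sparse subspace clustering \cite{sc12} and greedy subspace clustering
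\cite{park}. Larger affinities have been reached for other conclusions. Li and Gu
\cite{ligu} obtain a vanishing error rate for two subspaces, even with affinity
tending to one, from a dense graph that does contain false edges. Wang et al.\
\cite{wang} prove exact recovery by a suitably initialized $K$-subspaces method
for affinities up to $1/2$. These results do not say how far \eqref{eq:old} can
be relaxed, and we know of no earlier converse to it.

{\bf Contributions:}
We identify the worst arrangement of a given affinity and bound the probability
of the SDP from both sides, for all values of the parameters
(Theorem~\ref{thm:finite}). From these bounds we compute the sharp affinity
threshold, including its constant, in dimensions from fixed to arbitrarily large
(Theorem~\ref{thm:phase}). The order $1/\log N$ in \eqref{eq:old} turns out to be
optimal in part of the range. Elsewhere it improves to $1/\sqrt{\log N}$, and for
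small $q$ to the constant $1/\sqrt2$. Finally, we give a sharp criterion for a
prescribed arrangement (Theorem~\ref{thm:ind}), and we show that its converse
part is false without a restriction on the arrangement or the parameters.

The main tool is a two-sided tail estimate for the correlation between random
points of two subspaces, uniform in the dimension and the principal angles. For
coinciding subspaces, extreme correlations were analyzed by Cai, Fan, and Jiang
\cite{cfj}. Our proofs use the standard devices of Chernoff bounds, change of
measure, and a truncated second moment. The truncation plays the role that
typicality plays in the mutual covering lemma \cite{elgamal}. All proofs are in
the appendices.

{\bf Notation:}
Vectors and matrices are set in boldface, logarithms are natural, and $c,C>0$ are
absolute constants that may change between occurrences. We abbreviate ``with
probability tending to one'' by w.h.p., and write $a\sim b$ for $a/b\to1$ and
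$a\ll b$ for $a/b\to0$. Throughout,
\[
w(x)=-\log(1-x),\qquad \nu=d-\tfrac12,\qquad h=\tfrac{d-1}2 .
\]

\section{The TSC algorithm}

The algorithm of \cite{hb13} takes the data and an integer $q$ as input.

{\bf Step 1:} Every $\vx\in\X$ selects the $q$ other points $\vy$ with the
largest values of $|\ip\vx\vy|$. Each selection adds $|\ip\vx\vy|$ to the weight
of the edge $\{\vx,\vy\}$. Call the resulting graph $G$.

{\bf Step 2:} The number of subspaces is estimated from the spectrum of the
normalized Laplacian of $G$.

{\bf Step 3:} Normalized spectral clustering is run on $G$.

\begin{definition}[{\cite[Def.~1]{hb13}}]
The SDP holds if every edge of $G$ lies within one of the sets $\X_l$ and every
point has at least $q$ neighbors.
\end{definition}

Like \cite[Thm.~2]{hb13}, our results concern this property. It yields the
correct partition once each $\X_l$ is connected in $G$; for that separate
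question see \cite{hb15} and the dimension-uniform results in \cite{hu}. Failure
of the SDP does not by itself imply that Step~3 errs.

{\bf Assumptions for performance analysis:}
We use the model of \cite[Thm.~2]{hb13}. There are $L\ge2$ deterministic
subspaces of dimension $d\ge2$, with orthonormal bases $\mU^{(l)}$. We call this
family an \emph{arrangement}; the ambient dimension is unrestricted. The set
$\X_l$ consists of the points $\mU^{(l)}\va^{(l)}_j$, $j=1,\dots,n$, where all
$\va^{(l)}_j$ are independent and uniform on the unit sphere $S^{d-1}$. Thus
$N=Ln$, and we take $1\le q<n$. In asymptotic statements all parameters may vary,
subject to
\begin{equation}\label{eq:regime}
N\to\infty,\qquad n/\log N\to\infty,\qquad q\le n/2 .
\end{equation}
The guarantee in \cite{hb13} also needs $n$ to be at least of order $\log N$,
since its error probability contains the term $Ne^{-cn}$.

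{\bf Choice of $q$:}
The parameter $q$ sets the correlation level at which edges form. Let
$H(t)=\PR[|a_1|>t]$ for $\va$ uniform on $S^{d-1}$, and define
\[
\rho=\frac n{\max\{q,\log N\}},\qquad \tau=H^{-1}(1/\rho).
\]
For finite samples we bracket this level. With
$\kappa=(1+2\sqrt{(\log N)/q})^2$, let $\tau_\pm\in[0,1)$ be given by
\[
H(\tau_-)=\min\Big\{1,\frac{\kappa q}{n-1}\Big\},\qquad
H(\tau_+)=\frac q{\kappa(n-1)} .
\]
Under \eqref{eq:regime} we have $\tau_-\sim\tau$, and also $\tau_+\sim\tau$ if
$q\gg\log N$ or $\log L=O(\log n)$ (Lemma~\ref{lem:level}).

\section{Deterministic subspaces}

Let $\mS_{kl}$ be the diagonal matrix of singular values of
${\mU^{(k)}}^T\mU^{(l)}$, so that $\aff(S_k,S_l)=\|\mS_{kl}\|_F/\sqrt d$. For
$\mS=\mathrm{diag}(\sigma_1,\dots,\sigma_d)$ with
$1\ge\sigma_1\ge\dots\ge\sigma_d\ge0$, define
\begin{equation}\label{eq:J}
J_{\mS}(t)=\sup_{0\le s<1/\sigma_1}
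\Big\{\nu\,w(st)-\frac12\sum_{i=1}^dw(s^2\sigma_i^2)\Big\},
\qquad 0\le t<\sigma_1,
\end{equation}
and $J_{\mS}(t)=\infty$ for $t\ge\sigma_1$. We write $J_{kl}$ for $J_{\mS_{kl}}$.

An arrangement is \emph{homogeneous} if all $\mS_{kl}$, $k\neq l$, equal the same
$\mS$. Every $\mS$ occurs in $\mathbb R^{(L+1)d}$: let $\mU^{(l)}$ consist of
$L+1$ square blocks, with $\mS^{1/2}$ in block $0$, $(\mI-\mS)^{1/2}$ in block
$l$, and zeros elsewhere. For real $r\in[0,d]$, let $\mS_r$ have $\lfloor
r\rfloor$ diagonal entries equal to $1$, then (if $r<d$) one equal to
$\sqrt{r-\lfloor r\rfloor}$, and all others zero. Put $J_r=J_{\mS_r}$. In the
corresponding arrangement all affinities are $\sqrt{r/d}$, and the subspaces
share $\lfloor r\rfloor$ dimensions. Finally, let
\[
\Delta=\sqrt{\delta\log\delta},\qquad \delta=\min\{d,\log N\}.
\]

\begin{theorem}\label{thm:finite}
Let $d,L\ge2$, $1\le q<n$, $\alpha\in[0,1]$, and $r=\alpha^2d$.
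\begin{enumerate}
\item[(a)] For every arrangement with $\max_{k\ne l}\aff(S_k,S_l)\le\alpha$, the
SDP holds with probability at least $1-N^{-1}-N^2e^{-J_r(\tau_-)}$.
\item[(b)] For a homogeneous arrangement with $\mS=\mS_r$, whose affinities all
equal $\alpha$, the SDP holds with probability at most
$(\log N)^{-1}+N^{-1}e^{J_r(\tau_+)/2+C\Delta}$.
\end{enumerate}
\end{theorem}

Both bounds change character when $J_r$ crosses $2\log N$, and the error $\Delta$
is of smaller order than $\log N$. A convenient consequence of (a) is that the
SDP holds with probability at least $1-2/N$ whenever
\begin{equation}\label{eq:simple}
\alpha\sqrt{6d\log N}+3\min\{1,\alpha\sqrt d\}\log N\le\nu\tau_- .
\end{equation}
For $q\le n/6$ and $n\ge C\log N$, Condition \eqref{eq:old} implies
\eqref{eq:simple}; see Appendix~\ref{app:finite}.

We next solve for the affinity. A sequence $\alpha_*$ is called a
\emph{threshold} if, for each fixed $\varepsilon\in(0,1)$, the SDP holds w.h.p.\
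for every sequence of arrangements with affinities at most
$(1-\varepsilon)\alpha_*$, and fails w.h.p.\ for some sequence of arrangements
with affinities at most $(1+\varepsilon)\alpha_*$.

\begin{theorem}\label{thm:phase}
Assume \eqref{eq:regime}. Suppose first that $\limsup\tau<1$, and put
$\beta=(2\log N)/d$ and $\Lambda=w(\tau)/\beta$.
\begin{enumerate}
\item[(i)] If $\limsup\Lambda<1$, the threshold is
$\displaystyle\alpha_*=\frac{\tau}{\sqrt d\,(1-N^{-2/d})}$.
\item[(ii)] If $\liminf\Lambda>1$, the threshold is given by
$\displaystyle\alpha_*^2=\max_{0<s<1}\frac{2(w(s\tau)-\beta)}{w(s^2)}$.
\end{enumerate}
Suppose next that $\tau\to1$ and $dLq\to\infty$, and put
$\Gamma=d\log2-2\log(Lq)$ and $\gamma=d\,\Gamma/\log N$.
\begin{enumerate}
\item[(iii)] If $\limsup\Gamma/d<0$, the threshold is $\alpha_*=1/\sqrt d$.
\item[(iv)] If $\liminf\Gamma/d>0$ and no positive integer is a limit point of
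$\gamma$, the threshold is given by $\alpha_*^2=(2+\lfloor\gamma\rfloor)/d$.
\end{enumerate}
In all four cases, $\limsup\alpha_*\le1/\sqrt2$.
\end{theorem}

The first two cases cover $\log\rho=O(d)$, and the last two $\log\rho\gg d$. In
(i) and (iii), a single direction common to all subspaces already destroys the
SDP. In (ii) and (iv), intersections are tolerated. Up to passing to
subsequences, the only situations not covered are the boundaries between cases
($\Lambda\to1$, $\Gamma/d\to0$, $\gamma$ tending to a positive integer) and
$\tau\to1$ with $d,L,q$ all bounded. There we have the bounds of
Theorem~\ref{thm:finite}, but no closed formula.

The formulas simplify in high dimension.

\begin{corollary}\label{cor:high}
Assume \eqref{eq:regime} and $d\gg\log N$. Define $z$ by $\PR[|g|>z]=1/\rho$ for
a standard Gaussian $g$. The threshold is
\[
\frac z{2\log N}\quad\text{if }\ \limsup\frac{z\sqrt d}{2\log N}<1,
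\qquad\qquad
\frac z{2\sqrt{\log N}}\quad\text{if }\ \frac{z\sqrt d}{\log N}\to\infty .
\]
In the second case, if also $\log L\ll\log n$, the SDP fails w.h.p.\ for
\emph{every} sequence of arrangements whose largest affinity is at least
$1+\varepsilon$ times the threshold.
\end{corollary}

For $q=n/6$, the largest value admitted in \cite{hb13}, we have $z\approx1.38$.
The threshold is then about $0.69/\log N$ for $\log N\ll d\le2\log^2N$, so the
order in \eqref{eq:old} cannot be improved in general. For $d\gg\log^2N$ it is
about $0.69/\sqrt{\log N}$. If $\rho\to\infty$, then $z\sim\sqrt{2\log\rho}$ and
the second formula becomes $\sqrt{\log\rho/(2\log N)}$. In particular, for
$Lq=N^{o(1)}$ and $d\gg\log N$ the threshold is $1/\sqrt2$. The subspaces may
then share almost half of their dimensions, whereas \eqref{eq:old} allows at most
a fraction $1/(169\log^2N)$.

\section{Individual arrangements}

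Arrangements of equal affinity can behave differently. The quantity that
distinguishes them is
\[
\lambda(t)=n^2\sum_{k<l}e^{-J_{kl}(t)} .
\]

\begin{theorem}\label{thm:ind}
Assume \eqref{eq:regime}, fix $\varepsilon\in(0,1)$, and consider any sequence of
arrangements.
\begin{enumerate}
\item[(a)] If $\lambda((1-\varepsilon)\tau)\le1$, the SDP holds w.h.p.
\item[(b)] If $\lambda((1+\varepsilon)\tau)\ge1$, the SDP fails w.h.p., provided
that one of the following holds:
(1) the arrangements are homogeneous;
(2) $\log L\ll\log n$;
(3) $\log L=O(\log n)$ and $\tau d\gg\log N$.
\end{enumerate}
\end{theorem}

In particular, when $L$ is bounded, the criterion is sharp for arbitrary
principal angles in every dimension. The proviso in (b) cannot be deleted.

\begin{proposition}\label{prop:star}
There is a sequence of arrangements satisfying \eqref{eq:regime}, with $L=n$, for
which $\lambda(1.01\tau)\to\infty$ and the SDP holds w.h.p.
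\end{proposition}

\appendix

\section{Correlations within a subspace}

\begin{lemma}\label{lem:cap}
The function $-\log H$ is convex on $[0,1)$, and
\[
\frac{c\,(1-t^2)^h}{1+t\sqrt d}\le H(t)\le(1-t^2)^h .
\]
\end{lemma}

\begin{proof}
For $d\ge3$ the density of $|a_1|$, proportional to $(1-t^2)^{(d-3)/2}$, is
log-concave, and hence so is its tail. For $d=2$, $H(t)=\frac2\pi\arccos t$ is
concave. Next, $1-a_1^2$ has the $\mathrm{Beta}(h,1/2)$ distribution. Rescaling
the integration variable by $1-t^2$ gives
\[
H(t)=(1-t^2)^h\,\E\frac{|a_1|}{\sqrt{a_1^2+t^2(1-a_1^2)}} .
\]
The expectation is at most $1$. It is at least $\frac3{16}(1+2t\sqrt d)^{-1}$,
since $\E a_1^2=1/d$ and $\E a_1^4\le3/d^2$ give $\PR[a_1^2\ge1/(4d)]\ge3/16$ by
the Paley--Zygmund inequality.
\end{proof}

For $\vx\in\X_l$, let $T_\vx$ be the $q$th largest of the values
$|\ip\vx{\vx'}|$, $\vx'\in\X_l\setminus\{\vx\}$. By rotation invariance, $T_\vx$
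is independent of $\vx$ and of the other sets $\X_k$, and $H(T_\vx)$ is the $q$th
smallest of $n-1$ independent uniform variables. Hence
\[
\pi(t):=\PR[T_\vx\le t]=\PR[\mathrm{Bin}(n-1,H(t))<q].
\]
Almost surely, the SDP fails if and only if $|\ip\vx\vy|>T_\vx$ for some $\vx$
and $\vy$ in different sets $\X_l$.

\begin{lemma}\label{lem:level}
We have $\pi(\tau_-)\le N^{-2}$ and $\pi(\tau_+)\ge1-1/(4\log N)$. Under
\eqref{eq:regime}, $\tau_-\sim\tau$, and there is $t_+\sim\tau$ with
\[
\pi(t_+)=N^{-o(1)},\qquad (\pi(t_+)^{-2}-1)/L\to0 .
\]
If $q\gg\log N$ or $\log L=O(\log n)$, one can take $t_+=\tau_+$.
\end{lemma}

\begin{proof}
If $\tau_-=0$, then $\pi(\tau_-)=0$. Otherwise the binomial mean is
$M=(\sqrt q+2\sqrt{\log N})^2$, and Chernoff's bound gives
$\pi(\tau_-)\le e^{-(M-q)^2/(2M)}\le N^{-2}$. At $\tau_+$ the mean is $q/\kappa$,
and Chebyshev's inequality gives
\[
1-\pi(\tau_+)\le\frac{\kappa}{q(\kappa-1)^2}\le\frac1{q(\sqrt\kappa-1)^2}
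=\frac1{4\log N}.
\]

As $-\log H$ is convex and vanishes at $0$, the relation $-\log H(t)\sim\log\rho$
implies $t\sim\tau$. We may argue along subsequences. If $q\gg\log N$, then
$-\log H(\tau_\pm)=\log\rho+o(1)$ and $\rho\ge2$. So let $q=O(\log N)$. Then
$\rho\to\infty$ and $-\log H(\tau_-)=\log\rho+O(1)$. If $\log L=O(\log n)$, then
$-\log H(\tau_+)\sim\log n\sim\log\rho$. In the remaining case $L=N^{1-o(1)}$,
and we choose $H(t_+)=\log N/(n\log\rho)$. Then $-\log H(t_+)\sim\log\rho$ and
$\pi(t_+)\ge(1-H(t_+))^n\ge N^{-2/\log\rho}$.
\end{proof}

\section{Correlations across subspaces}

Let $\va,\vb$ be independent and uniform on $S^{d-1}$, and let $Z=\va^T\mS\vb$.
In principal bases, the correlation of a point of $\X_k$ with a point of $\X_l$
has this form with $\mS=\mS_{kl}$. For $s<1/\sigma_1$, put
\[
X=\|\mS\va\|_2^2,\qquad V=\frac1{1-s^2X},\qquad v_i=\frac1{1-s^2\sigma_i^2}.
\]
Integrating $\exp(-\sum_ix_i^2/v_i)$ over $\mathbb R^d$ in polar coordinates
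shows that
\begin{equation}\label{eq:polar}
\E V^{d/2}=\prod_iv_i^{1/2}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\alpha=\|\mS\|_F/\sqrt d$ and $t\ge0$.
\begin{enumerate}
\item[(a)] $\PR[|Z|>t]\le2e^{-J_{\mS}(t)}$.
\item[(b)] $J_{\mS}$ is nondecreasing, and $J_{\mS}(xt)\le xJ_{\mS}(t)$ for
$0<x\le1$.
\item[(c)] $J_{\mS}\ge J_r$ whenever $\alpha^2d\le r\le d$.
\item[(d)] $J_{\mS}(t)\le dt^2/(2(\alpha-t)^2)$ for $t<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t<\sigma_1$.

(a) Let $(x)_j$ denote the rising factorial. Given $\va$, the variable $Z$ is
distributed as $\sqrt X\,b_1$, and $\E b_1^{2j}=(1/2)_j/(d/2)_j$. The binomial
series and the identity $(x)_{2j}=4^j(x/2)_j((x+1)/2)_j$ give
\[
\E[(1-sZ)^{-\nu}\mid\va]
=\sum_{j\ge0}\frac{(\frac d2-\frac14)_j(\frac d2+\frac14)_j}{j!\,(\frac d2)_j}(s^2X)^j
\le\sum_{j\ge0}\frac{(\frac d2)_j}{j!}(s^2X)^j=V^{d/2}.
\]
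By Markov's inequality and \eqref{eq:polar},
$\PR[Z>t]\le(1-st)^\nu\prod_iv_i^{1/2}$. Optimize over $s$ and use the symmetry
of $Z$.

(b) $J_{\mS}$ is a supremum of increasing convex functions, and $J_{\mS}(0)=0$.

(c) Every $s$ admissible for $\mS_r$ is admissible for $\mS$. For such $s$, the
function $\sum_iw(s^2x_i)$ is convex and increasing on the polytope
$\{0\le x_i\le1,\ \sum_ix_i\le r\}$. It is therefore largest at the vertex given
by the diagonal of $\mS_r^2$.

(d) As $s<1/\sigma_1\le1/\alpha$, the expression in \eqref{eq:J} is at most
$dst/(1-t/\alpha)-ds^2\alpha^2/2$. Maximize this over $s$.
\end{proof}

The next lemma shows that (a) is nearly tight. It also shows that this remains
true after discarding the points that have unusually many partners.

\begin{lemma}\label{lem:lower}
Let $0<t<\sigma_1$, $J=J_{\mS}(t)$, and $D=2+\min\{d,4J\}$. There are a set
$\G\subset S^{d-1}$ and a number $F$ such that $\PR[|Z|>t\mid\va]\le F$ for
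$\va\in\G$, and
\begin{align}
\PR[|Z|>t,\ \va\in\G,\ \vb\in\G]&\ge cD^{-5/2}e^{-J},\label{eq:mass}\\
\log F&\le-J+J\min\Big\{\frac12,\ \frac1d+\frac{24J^2}{(dt)^2}\Big\}
+C\sqrt{D\log D}.\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the optimal $s$.}
The expression in \eqref{eq:J} vanishes at $s=0$, has positive derivative there,
and tends to $-\infty$ as $s\to1/\sigma_1$. Fix an interior maximizer $s$ and put
$y=1/(1-st)$. Then
\[
\sum_i(v_i-1)=\nu(y-1),\qquad e^{-J}=y^{-\nu}\prod_iv_i^{1/2}.
\]
The mean of the $v_i$ is $\bar v=1+\omega(y-1)\le y$, where
$\omega=\nu/d\in[3/4,1)$. Hence
$y\le1+\sum_i(v_i-1)\le\prod_iv_i\le y^d$, which gives
\begin{equation}\label{eq:y}
e^{-J}\le y^{-h}\le e^{-J/2},\qquad dst\le\min\{d,4J\}\le D .
\end{equation}
The second assertion uses $st\le\log y$ and $d\le4h$. If $s\le1$, then
$\log v_i\ge(v_i-1)/v_i\ge(1-s^2)(v_i-1)$, so
\begin{equation}\label{eq:y2}
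J-h\log y=\frac d2\log y-\frac12\sum_i\log v_i
\le\Big(\frac14+\frac{\nu s^2}2\Big)\log y\le\Big(\frac1d+\frac{3s^2}2\Big)J .
\end{equation}
For $s>1$ the resulting bound is trivial.

\emph{Step 2: $V\ge\bar v$ is not too unlikely.}
Write $\va$ as a normalized standard Gaussian vector $\mathbf g$. The event
$V\ge\bar v$ reads $\sum_ig_i^2/v_i\le\sum_ig_i^2/\bar v$. Rescaling the $i$th
coordinate by $\sqrt{v_i/\bar v}$ in the Gaussian integral gives
\begin{equation}\label{eq:tilt}
\PR[V\ge\bar v]=\prod_i(v_i/\bar v)^{1/2}\;\E\big[e^{-Y/2}1_{\{Y\ge0\}}\big],
\qquad Y=\sum_i(v_i/\bar v-1)g_i^2 .
\end{equation}
We claim that $\PR[0\le Y\le2]\ge cD^{-2}$. Split $Y=Y_+-Y_-$ according to the
signs of the coefficients. The two parts are independent and have the same mean
$M$, where
\[
M\le\sum_i(v_i-1)/\bar v=d(1-1/\bar v)\le dst\le D .
\]
If $M=0$ the claim is trivial. Otherwise, let $\Psi$ be the distribution function
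of $Y_+$ or of $Y_-$. The centered variable has fourth moment at most $15$ times
its squared variance. By H\"older's inequality, it takes each sign with
probability at least $1/60$. Thus $1/60\le\Psi(M)\le59/60$, while
$\Psi(120M)\ge119/120$ by Markov's inequality. Marginals of log-concave functions
are log-concave \cite{prekopa}, and $\{(\mathbf g,x):Y_\pm\le x\}$ is convex, so
$\log\Psi$ is concave. It therefore increases by at least
$\log(119/118)/(119D)$ over each of the intervals $[M-M/D,M]$ and $[M,M+M/D]$.
Each interval consequently has probability at least $c/D$. If $Y_-$ falls in the
first and $Y_+$ in the second, then $0\le Y\le2$. This proves the claim, and
\eqref{eq:tilt} yields
\begin{equation}\label{eq:V}
\PR[V\ge\bar v]\ge cD^{-2}y^{-d/2}\prod_iv_i^{1/2}.
\end{equation}

\emph{Step 3: the untruncated bound.}
Let $f(\va)=\PR[|Z|>t\mid\va]=H(t/\sqrt X)$, read as $0$ if $X\le t^2$. Put
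$x=y-1$. On $\{V\ge\bar v\}$,
\[
\frac{t^2}X\le t_1^2:=\frac{(st)^2}{1-1/\bar v}
=\frac{x(1+\omega x)}{\omega(1+x)^2}\le\frac43st,
\qquad
1-t_1^2=\frac{1+(2-1/\omega)x}{(1+x)^2}\ge\frac{2-1/\omega}y .
\]
Since $(2-1/\omega)^h=(1+1/(4h))^{-h}\ge e^{-1/4}$, Lemma~\ref{lem:cap} and
\eqref{eq:y} give $f\ge cD^{-1/2}y^{-h}$ on this event. With \eqref{eq:V} and
$d/2+h=\nu$, we obtain
\begin{equation}\label{eq:Ef}
\E f\ge cD^{-5/2}e^{-J}.
\end{equation}

\emph{Step 4: truncation.}
Let $K=C_0\sqrt{D\log D}$ with an absolute constant $C_0\ge1$ chosen below. Put
$F=e^Ky^{-h}$ and $\G=\{f\le F\}$. Then \eqref{eq:F} follows from \eqref{eq:y},
\eqref{eq:y2}, and $s\le4J/(dt)$.

For $\va\notin\G$ we have $X>t^2$, and we define $A,B,A_0>0$ by
\[
\tanh A=s\sqrt X,\qquad\tanh B=t/\sqrt X,\qquad\tanh A_0=\sqrt{st}.
\]
Then $\cosh^2A=V$, $\cosh^2A_0=y$, and $\tanh A\tanh B=\tanh^2A_0$. By
Lemma~\ref{lem:cap}, $F<f\le(\cosh B)^{-2h}$, that is,
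$2h\log(\cosh A_0/\cosh B)>K$. This forces $B<A_0<A$, and in particular $V>y$.
The derivative of $\log\cosh$ on $[B,A_0]$ is at most $\sqrt{st}$, so
$A-B\ge K/(2h\sqrt{st})$. The addition formula gives
$\cosh(A-B)=\sqrt V\cosh(B)/y$, and therefore
\[
f\le V^hy^{-2h}\cosh(A-B)^{-2h}\le V^{d/2}y^{-\nu}\cosh(A-B)^{-2h}.
\]
Now use \eqref{eq:polar}, the inequality $\log\cosh u\ge\frac13\min\{u,u^2\}$, and
$2hst\le D$. They give
\[
\E[f1_{\{\va\notin\G\}}]\le e^{-J}\exp\big(-\tfrac13\min\{K,K^2/D\}\big)
\le e^{-J}D^{-C_0/3}.
\]
As $D\ge2$, \eqref{eq:Ef} shows that this is at most $\frac14\E f$ for large
$C_0$. By the symmetry between $\va$ and $\vb$, the probability in
\eqref{eq:mass} is at least $\E f-2\E[f1_{\{\va\notin\G\}}]\ge\frac12\E f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

The SDP holds if all $T_\vx$ exceed $\tau_-$ and no correlation across subspaces
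does. Lemmas~\ref{lem:level} and \ref{lem:upper}(a) thus give
\begin{equation}\label{eq:first}
\PR[\text{SDP fails}]\le N^{-1}+2\lambda(\tau_-).
\end{equation}
Part (a) follows from Lemma~\ref{lem:upper}(c).

For the converse, fix $t\in(0,1)$ and a set $I$ of subspace indices. Let $\cE$ be
a nonempty set of pairs $(k,l)$ with $k\in I$, $l\notin I$, and
$J_{kl}(t)\le3\log N$. Apply Lemma~\ref{lem:lower} to each pair, in its principal
bases. Let $p_{kl}$ be the probability in \eqref{eq:mass}, and let $F_{kl}$ be the
number $F$. Since $D\le14\delta$, we have, with $J=J_{kl}(t)$,
\begin{equation}\label{eq:pF}
p_{kl}\ge e^{-J-C\Delta},\qquad
\frac{F_{kl}}{p_{kl}}\le
\exp\Big(J\min\Big\{\frac12,\frac1d+\frac{24J^2}{(dt)^2}\Big\}+C\Delta\Big).
\end{equation}
Put $\eta=n^2\sum_{\cE}p_{kl}$ and $R=\max_{\cE}F_{kl}/p_{kl}$. Let $\eta_j$ be
the contribution to $\eta$ of the pairs containing the index $j$, and put
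$\phi=\max_j\eta_j/\eta\le1$.

\begin{lemma}\label{lem:second}
With $\pi=\pi(t)$,
\[
\PR[\mathrm{SDP}]\le\frac1{\pi^2}\Big(\frac1\eta+\frac{2R\phi}n\Big)
+(\pi^{-2}-1)\phi .
\]
\end{lemma}

\begin{proof}
For $(k,l)\in\cE$, $\vx\in\X_k$, and $\vy\in\X_l$, let $\xi_{\vx\vy}$ indicate
that the event in \eqref{eq:mass} occurs for this pair of points and that
$T_\vx\le t$. Let $W$ be the sum of these indicators. The SDP fails if $W>0$. As
$T_\vx$ is independent of $(\vx,\vy)$, we have $\E W=\pi\eta$. We bound the
covariances of $\xi_{\vx\vy}$ and $\xi_{\vx'\vy'}$, which belong to $(k,l)$ and
$(k',l')$.

The terms with $\vx=\vx'$ and $\vy=\vy'$ sum to at most $\eta$. If $\vx=\vx'$ and
$\vy\ne\vy'$, the expected product is at most
$p_{kl}F_{kl'}\le Rp_{kl}p_{kl'}$. These terms sum to at most
$(R/n)\sum_{k\in I}\eta_k^2\le R\phi\eta^2/n$. The same bound holds for
$\vy=\vy'$ and $\vx\ne\vx'$. Finally, let $\vx\ne\vx'$ and $\vy\ne\vy'$. If
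$k\ne k'$, the indicators are independent. If $k=k'$, dropping the conditions on
$T_\vx$ and $T_{\vx'}$ bounds the covariance by $(1-\pi^2)p_{kl}p_{kl'}$. These
terms sum to at most $(1-\pi^2)\phi\eta^2$. Chebyshev's inequality completes the
proof.
\end{proof}

For a homogeneous arrangement, let $\cE$ consist of all pairs between two
disjoint sets of $\lfloor L/2\rfloor\ge L/3$ indices. Then
$\phi=1/\lfloor L/2\rfloor$. By \eqref{eq:pF},
$\eta\ge N^2e^{-J-C\Delta}/9$ and $R\le e^{J/2+C\Delta}$, where $J=J_{\mS}(t)$.
After enlarging $C$, Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:hom}
\PR[\mathrm{SDP}]\le\frac{e^{J_{\mS}(t)/2+C\Delta}}{N\pi(t)^2}
+\frac{\pi(t)^{-2}-1}{\lfloor L/2\rfloor}.
\end{equation}
Indeed, the bound is trivial if $e^{J/2+C\Delta}>N$, and otherwise $J\le2\log N$
and the term $1/\eta$ is absorbed. At $t=\tau_+$, Lemma~\ref{lem:level} and
$N\ge4$ give $\pi^{-2}-1\le1/\log N$. This proves (b). \qed

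\medskip
To verify \eqref{eq:simple}, let $r>0$, $E=3\log N$, and
$\sigma=\min\{1,\sqrt r\}$. The expression in \eqref{eq:J} for $\mS_r$ is at least
$\nu st-rs^2/(2(1-s\sigma))$. At $s=1/(\sigma+\sqrt{r/(2E)})$ this is at least $E$
whenever $\nu t\ge\sqrt{2rE}+\sigma E$, which is \eqref{eq:simple} for
$t=\tau_-$.

If $q\le n/6$ and $n\ge C\log N$, then $H(\tau_-)\le1/5$. On the other hand,
$H(1/\sqrt d)\ge1/5$: the value is $1/2$ for $d=2$, and for $d\ge3$ the density of
$|a_1|$ is at most $\sqrt{2d/\pi}$. Hence $\nu\tau_-\ge\frac34\sqrt d$. So
\eqref{eq:simple} holds if $\alpha(\sqrt{6\log N}+3\log N)\le3/4$, which follows
from \eqref{eq:old}.

\section{Proofs of Theorem~\ref{thm:ind} and Proposition~\ref{prop:star}}

Below, $\varepsilon'>0$ depends on $\varepsilon$ only, and $N$ is large. By
Lemmas~\ref{lem:level} and \ref{lem:upper}(b), for every $\mS$,
\begin{equation}\label{eq:slack}
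J_{\mS}(\tau_-)\ge(1+\varepsilon')J_{\mS}((1-\varepsilon)\tau),\qquad
J_{\mS}(t_+)\le(1-\varepsilon')J_{\mS}((1+\varepsilon)\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
(a) The hypothesis gives $J_{kl}((1-\varepsilon)\tau)\ge2\log n$ for all pairs.
By \eqref{eq:slack}, $\lambda(\tau_-)\le n^{-2\varepsilon'}$. Now apply
\eqref{eq:first}.

(b) The hypothesis implies that some pair has
$J_{kl}((1+\varepsilon)\tau)\le2\log N$. For this pair,
$J_{kl}(t_+)\le2(1-\varepsilon')\log N$. Recall that $\Delta\ll\log N$.

In Case (1), the right side of \eqref{eq:hom} at $t_+$ tends to zero by
Lemma~\ref{lem:level}. This step uses only that
$J_{\mS}((1+\varepsilon)\tau)\le2\log N$.

In Cases (2) and (3) we have $\pi(t_+)\to1$ and $\Delta\ll\log n$. By
Lemma~\ref{lem:second}, it suffices to find $\cE$ with $\eta\to\infty$ and
$R\ll n$ at $t=t_+$. In Case (2), take the single pair above. Then \eqref{eq:pF}
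gives $\eta\ge n^{2\varepsilon'-o(1)}$ and $R\le n^{1-\varepsilon'+o(1)}$.

In Case (3), $d\gg\log N$, and \eqref{eq:pF} gives $R\le N^{o(1)}=n^{o(1)}$ for
every admissible $\cE$. If some pair has $J_{kl}((1+\varepsilon)\tau)\le\log n$,
it alone yields $\eta\to\infty$. Otherwise, the pairs with
$\log n<J_{kl}((1+\varepsilon)\tau)\le3\log N$ contribute at least $1-1/N\ge1/2$
to $\lambda((1+\varepsilon)\tau)$. Some bipartition of the indices separates pairs
carrying half of this contribution, since a random one does so on average. Let
$\cE$ be these pairs. By \eqref{eq:slack} and \eqref{eq:pF},
$\eta\ge n^{\varepsilon'-o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Take $L=n$, $q=\lfloor n/6\rfloor$, and $d=\lceil(\log n)^{3/2}\rceil$. Then
$\tau$ is of order $d^{-1/2}$, and $\sigma:=\tau d/(2.9\log n)\to0$. Let the first
basis vector of $S_1$ be $\ve_1$, and that of $S_l$, $l\ge2$, be
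$\sigma\ve_1+\sqrt{1-\sigma^2}\,\ve_l$. Here the $\ve_l$ and all remaining basis
vectors form an orthonormal system.

For $l\ge2$, $\mS_{1l}$ has the single nonzero entry $\sigma$, so
\[
J_{1l}(1.01\tau)\le d\,w(1.01\tau/\sigma)=(2.929+o(1))\log n .
\]
Hence $\lambda(1.01\tau)\ge n^{3-2.929-o(1)}\to\infty$.

By Lemma~\ref{lem:cap}, w.h.p.\ the first coordinates of the coefficient vectors
have modulus at most $(1+o(1))\sqrt{2\log n/d}$ in $\X_1$, and at most
$(1+o(1))\sqrt{4\log n/d}$ in all of $\X$. Correlations between $\X_1$ and the
other sets are then at most $(2\sqrt2/2.9+o(1))\tau<0.98\tau$. All other
correlations across subspaces are $O(\sigma\tau)$. Since w.h.p.\ all $T_\vx$
exceed $\tau_-\sim\tau$, the SDP holds w.h.p.
\end{proof}

\section{Proofs of Theorem~\ref{thm:phase} and Corollary~\ref{cor:high}}

Theorem~\ref{thm:ind}(a), Lemma~\ref{lem:upper}(c), and the proof of Case (1)
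above give two implications, for any fixed $\varepsilon'\in(0,1)$.
\begin{itemize}
\item[(S)] If $J_r((1-\varepsilon')\tau)\ge2\log N$, the SDP holds w.h.p.\
whenever all affinities are at most $\sqrt{r/d}$.
\item[(F)] If $J_r((1+\varepsilon')\tau)\le2\log N$, the SDP fails w.h.p.\ for the
homogeneous arrangement with $\mS=\mS_r$.
\end{itemize}
It suffices to treat small $\varepsilon$, and we may pass to subsequences. In this
appendix, constants may depend on the limits in the hypotheses.

\paragraph{Case (i).}
Put $\mu=1-e^{-\beta}$. For some fixed $x\in(0,1)$ we have
$1-\mu=(1-\tau)^{1/\Lambda}\le(1-\tau)^{1+x}\le(1-\tau)(1-x\tau)$. Hence
$\limsup\tau/\mu<1$, and $r=(1\pm\varepsilon)^2\alpha_*^2d
=(1\pm\varepsilon)^2\tau^2/\mu^2\le1$. In this range $J_r(t)=J_1(t/\sqrt r)$.

Clearly $J_1(\mu)\le d\,w(\mu)=2\log N$, so (F) applies to the plus sign with
$\varepsilon'=\varepsilon$. For the minus sign, (S) applies with
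$\varepsilon'=\varepsilon/2$ once we show that $J_1(b^2\mu)\ge2\log N$ eventually,
for each fixed $b>1$. If $b^2\mu\ge1$, the left side is infinite. Otherwise
$\beta=O(1)$, so $d\to\infty$. Taking $s=1/b$ and using the convexity of $w$,
\[
J_1(b^2\mu)\ge\nu\,w(b\mu)-O(1)\ge b\nu\beta-O(1)\ge2\log N .
\]

\paragraph{Case (ii).}
Here $\beta\le w(\tau)=O(\tau)$, so $d\to\infty$. Put $u=\alpha_*^2$ and
$Q(s)=u\,w(s^2)/2$. The ratio defining $u$ is negative near $s=0$, is positive
somewhere, and tends to $0$ as $s\to1$. So it has a maximizer $s_*$, and
\begin{equation}\label{eq:tangent}
w(s\tau)\le\beta+Q(s)\quad\text{for }0\le s<1,\qquad\text{with equality at }s_* .
\end{equation}

We first show that
\begin{equation}\label{eq:u}
\frac{c\tau^2}\beta\le u\le\frac{w(\tau^2)}{2\beta}
\le\frac d{d-1}\cdot\frac{\log\rho}{2\log N}.
\end{equation}
The Cauchy--Schwarz inequality for the power series of $w$ gives
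$w(s\tau)^2\le w(s^2)w(\tau^2)$. Inserting this and maximizing over the value of
$w(s^2)$ yields the middle inequality. The last one is Lemma~\ref{lem:cap}. For
the first, fix $x>0$ with $\Lambda\ge(1+x)^2$, and choose $s$ with
$w(s\tau)=(1+x)\beta$. Then $s\le(1+x)\beta/\tau$, and
\[
\frac x{1+x}w(\tau)\le w(\tau)-w(s\tau)\le\frac{(1-s)w(\tau)}{1-\tau}
\]
gives $1-s\ge c$. Thus $w(s^2)\le C\beta^2/\tau^2$, and
$u\ge2x\beta/w(s^2)\ge c\tau^2/\beta$.

By \eqref{eq:u}, $u\le1/2+o(1)$ and $ud\ge c\beta d\to\infty$. Moreover,
$w(s\tau)\ge\beta/2$ implies $s\ge c\beta/\tau$, and hence
\begin{equation}\label{eq:penalty}
w(s\tau)\ge\beta/2\quad\Longrightarrow\quad Q(s)\ge c\beta .
\end{equation}
Since $\tau$ stays away from $1$, replacing $\tau$ by $(1\pm\varepsilon')\tau$
changes $w(s\tau)$ by a factor $1+O(\varepsilon')$, uniformly in $s$.

For $r=(1-\varepsilon)ud\ge1$, convexity of $w$ gives
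$J_r(t)\ge\nu w(st)-\frac r2w(s^2)$. By \eqref{eq:tangent} and \eqref{eq:penalty},
\[
J_r((1-\varepsilon')\tau)/d\ge(1-C\varepsilon')(\beta+Q(s_*))
-(1-\varepsilon)Q(s_*)\ge\beta
\]
if $\varepsilon'$ is small enough. So (S) applies.

For $r=\lceil(1+\varepsilon)ud\rceil$, which is eventually at most
$(1+\varepsilon)^2ud\le d$, we have
\[
J_r((1+\varepsilon')\tau)/d\le\sup_s\big\{(1+C\varepsilon')w(s\tau)
-(1+\varepsilon)Q(s)\big\}\le\beta
\]
for small $\varepsilon'$. The last inequality is immediate where
$w(s\tau)<\beta/2$, and follows from \eqref{eq:tangent} and \eqref{eq:penalty}
elsewhere. So (F) applies.

\paragraph{Preparation for (iii) and (iv).}
Now $\tau_-\to1$. Put
\[
\Phi(t)=d\log2-2\log H(t),\qquad\theta_r=1-\frac{r-1}{4h},
\]
so that $\nu-r/2=2h\theta_r$. As $w(t)=w(t^2)+\log(1+t)$, Lemma~\ref{lem:cap}
gives $2h\,w(t)\le\Phi(t)$. If $d\to\infty$, it also gives
$2h\,w(t)\ge\Phi(t)-o(d)$, uniformly for $\tau_-\le t<1$. Since
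$1-s^2\le2(1-st)$, we obtain for integers $1\le r\le d$
\begin{equation}\label{eq:Jup}
J_r(t)\le(\nu-r/2)w(t)+r\le\theta_r\Phi(t)+r .
\end{equation}
For $x>0$, let $t_x$ solve $H(t_x)=e^{-x}q/n$. Then
$\Phi(t_x)=2\log N+\Gamma+2x$, and $\pi(t_x)\ge1-e^{-x}$ by Markov's inequality.

\paragraph{Case (iii).}
If all affinities are at most $(1-\varepsilon)/\sqrt d$, all singular values are
at most $1-\varepsilon<\tau_-$, and \eqref{eq:first} gives success. For the
converse, note that $|\Gamma|\ge cd$ and $dLq\to\infty$ imply $\Gamma\to-\infty$
and $\Delta\ll|\Gamma|$. Take $r=1$ and $x=|\Gamma|/4$. By \eqref{eq:Jup},
$J_1(t_x)\le2\log N-|\Gamma|/2+1$, so the right side of \eqref{eq:hom} tends to
zero.

\paragraph{Case (iv).}
As $\Gamma>0$ and $dLq\to\infty$, we have $d\to\infty$. As $\tau\to1$,
Lemma~\ref{lem:cap} gives $\log N\gg d$. Hence
$r_*:=2+\lfloor\gamma\rfloor\ll d$. For every $r\ge1$,
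\begin{equation}\label{eq:balance}
\theta_r(2\log N+\Gamma)-2\log N
=\Gamma\Big(1-(1+o(1))\frac{r-1}\gamma\Big).
\end{equation}
We may assume that $\gamma$ is bounded or tends to infinity.

For failure, let $r=\lfloor(1+\varepsilon)r_*\rfloor$. The hypothesis on $\gamma$
gives $\liminf(r-1)/\gamma>1$. With $x=\log d$, \eqref{eq:Jup} and
\eqref{eq:balance} yield $J_r(t_x)\le2\log N-c'd$ for some fixed $c'>0$. Since
$\Delta\ll d$, the right side of \eqref{eq:hom} tends to zero.

For success, let $r=\min\{\lceil(1-\varepsilon)r_*\rceil,\,r_*-1\}$. Then
$\limsup(r-1)/\gamma<1$ and $(1-\varepsilon)r_*\le r+1-\varepsilon$. If all
affinities are at most $(1-\varepsilon)\alpha_*$, Lemma~\ref{lem:upper}(c) gives
$J_{kl}\ge J_{r+1-\varepsilon}$. In \eqref{eq:J}, choose $1-s=(r/d)(1-t)$. Then
$\nu w(st)\ge\nu w(t)-r$ and $w(s^2)\le w(t)+\log(d/r)$, so, uniformly for
$\tau_-\le t<1$,
\[
J_{kl}(t)\ge\Big(\nu-\frac r2\Big)w(t)-r-\frac r2\log\frac dr
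-\frac12\log\frac1\varepsilon\ge\theta_r\Phi(t)-o(d).
\]
Recall that $T_\vx$ is independent of $(\vx,\vy)$, and note that
$\E H(T_\vx)^2=\frac{q(q+1)}{n(n+1)}\le2q^2/n^2$. A union bound,
Lemma~\ref{lem:upper}(a), and Jensen's inequality give
\[
\PR[\text{SDP fails}]\le\frac1N+N^2e^{o(d)}\,
\E\big[(2^{-d}H(T_\vx)^2)^{\theta_r}\big]
\le\frac1N+e^{2\log N-\theta_r(2\log N+\Gamma)+o(d)} .
\]
This tends to zero by \eqref{eq:balance}.

Finally, $\alpha_*\le1/\sqrt d\le1/\sqrt2$ in (i) and (iii),
$\alpha_*^2\le1/2+o(1)$ in (ii), and $\alpha_*\to0$ in (iv). \qed

\begin{proof}[Proof of Corollary~\ref{cor:high}]
Since $\log\rho\ll d$, Lemma~\ref{lem:cap} gives $\tau\to0$. Moreover,
$\tau\sqrt d\sim z$. For bounded $\rho$ this follows from the convergence of
$\sqrt d\,a_1$ to a standard Gaussian. For $\rho\to\infty$, Lemma~\ref{lem:cap}
gives $d\tau^2\sim2\log\rho\sim z^2$. Hence $\Lambda\sim z\sqrt d/(2\log N)$.

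As $\beta\to0$, the formula in (i) is asymptotic to $z/(2\log N)$. If
$\Lambda\to\infty$, the choice $s=2\beta/\tau\to0$ in (ii) and the upper bound in
\eqref{eq:u} give $\alpha_*^2\sim\tau^2/(2\beta)\sim z^2/(4\log N)$.

For the last assertion, note that $\tau\ll\alpha_*$. By Lemma~\ref{lem:upper}(d),
a pair with affinity at least $(1+\varepsilon)\alpha_*$ has
$J_{kl}((1+\varepsilon/2)\tau)\le(2-\varepsilon')\log N\le2\log n$ for some fixed
$\varepsilon'>0$. Thus $\lambda((1+\varepsilon/2)\tau)\ge1$, and
Theorem~\ref{thm:ind}(b) applies.
\end{proof}

\end{document}
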